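\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Smooth functions on subanalytic sets]{Extension operators and sequence space representations for smooth functions on subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed subanalytic set $X\subseteq\R^n$ admitting a continuous linear extension operator $C^\infty(X)\to C^\infty(\R^n)$ is semicoherent. This is the converse of a theorem of Bierstone and Milman. For infinite compact $X$, semicoherence turns out to be equivalent to the condition $(DN)$ for $C^\infty(X)$, and also to $C^\infty(X)\cong s$.
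\end{abstract}
\maketitle

\section{Introduction}
Whether the smooth functions on a closed set can be extended by a continuous linear operator depends on the geometry of the set. For spaces of Whitney jets on compact sets, Tidten \cite{T} showed that the answer is governed by the linear topological invariant $(DN)$; see \cite{F,GU} for later developments. Less is known about the restriction spaces
$$
C^\infty(X):=C^\infty(\R^n)/\{F \,|\, F=0 \text{ on } X\},\qquad X\subseteq\R^n \text{ closed}.
$$
An \emph{extension operator} for $X$ is a continuous linear right inverse of the restriction mapping $C^\infty(\R^n)\to C^\infty(X)$.

Bierstone and Schwarz \cite{BS} obtained extension operators for closed Nash subanalytic sets. Bierstone and Milman \cite{BM} then identified the class of subanalytic sets on which differential analysis behaves well. For a closed subanalytic set $X$, they proved the equivalence of (formal) semicoherence, the composite function property, the equality $C^\infty(X)=\bigcap_k C^k(X)$, and a uniform Chevalley estimate. These properties can fail, by examples of Paw{\l}ucki \cite{P}. Bierstone and Milman also showed that every semicoherent set has an extension operator. They obtained the converse for operators that are in addition continuous with respect to the $C^0$-seminorms; see \cite[Section 1]{BM}. To our knowledge, the unrestricted converse has remained open. We prove it here.

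\begin{theorem}\label{main-1}
A closed subanalytic set $X\subseteq\R^n$ admits an extension operator if and only if it is semicoherent.
\end{theorem}

For compact sets, the isomorphism class of the Fr\'echet space $C^\infty(X)$ already decides the matter. As usual, $s$ is the space of rapidly decreasing sequences.

\begin{theorem}\label{main-2}
For an infinite compact subanalytic set $X\subseteq\R^n$, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $X$ is semicoherent.
\item[$(ii)$] $C^\infty(X)$ satisfies $(DN)$.
\item[$(iii)$] $C^\infty(X)\cong s$.
\end{itemize}
\end{theorem}

Our starting point is the scheme used by Debrouwere \cite{D} for spaces of entire functions. One reduces the structure of a nuclear function space to $(\Omega)$ and $(DN)$, studies these conditions by cut-off and interpolation estimates, and identifies the resulting power series space by its diametral dimension. For $C^\infty(X)$, the condition $(\Omega)$ is automatic and the diametral dimension is easy to find. The work therefore lies in determining the geometric content of $(DN)$, which occupies Section \ref{sect-DN}. Both theorems are deduced in Section \ref{sect-ssr}.

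The obstacle is that a dominating norm may involve derivatives, say up to order $p$. Let $f$ vanish to high order on $X$ at a point. Cutting off $f$ then does not show that $f$ is close to a true relation on $X$. It shows this only for $f^{p+1}$ and for $h^{p+1}f$, where $h$ vanishes on a certain exceptional set. We use the first fact as an integrality statement and the second as a uniqueness statement for the branches of the generic formal closure of $X$ along a stratum. Together they exclude poles in the coefficients of these branches, and this lowers the dimension of the exceptional set.

Several ingredients come from earlier work. Testing interpolation inequalities on shrinking cut-offs goes back to \cite{T,BM}, and generic formal relations along a stratum are a main tool of \cite{BM}. Rings of Eisenstein power series, as in Lemma \ref{descent}, were applied to subanalytic sets in \cite{BCR}. We also depend on the composite function theorem of \cite{BMP}.

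\section{Spaces of smooth functions on subanalytic sets}
This section fixes the notation and states the results that we quote. Functions are real-valued unless we say otherwise. A function is \emph{$k$-flat} on a set if its derivatives of order at most $k$ vanish there, and \emph{flat} if this holds for all $k$. We write $\widehat F_b$ for the Taylor series of $F$ at $b$ and $\fm_b$ for the maximal ideal of $\R[[z-b]]$.

Let $X\subseteq\R^n$ be closed and subanalytic. The \emph{formal ideal} $\mathcal F_b(X)$ at $b\in X$ consists of the series whose Taylor polynomial of degree $l$ is $o(|z-b|^l)$ on $X$ for every $l$. Semicoherence means that, along the strata of a subanalytic stratification, these ideals are locally generated by finitely many series with analytic and subanalytic coefficients. We shall only need the characterization below. We say that $X$ has a \emph{uniform Chevalley estimate on $V\subseteq\R^n$} if for every $k$ there is $\lambda$ such that, for all $b\in X\cap V$ and all polynomials $f$,
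$$
f(z)=O(|z-b|^\lambda) \text{ as } X\ni z\to b\quad\Longrightarrow\quad \widehat f_b\in\mathcal F_b(X)+\fm_b^k .
$$

\begin{theorem}\label{BM}\cite[Theorems 1.13 and 1.23]{BM}
A closed subanalytic set is semicoherent if and only if it has a uniform Chevalley estimate on every ball. In that case it admits an extension operator.
\end{theorem}

From now until the end of Section \ref{sect-DN}, $X$ is compact. By the uniformization theorem \cite{BM88}, $X=\varphi(M)$ for a compact real analytic manifold $M$ and an analytic mapping $\varphi:M\to\R^n$. We regard $M$ as an analytic submanifold of a Euclidean space. A function $g\in C^L(M)$ is a \emph{formal composite} if for each $b\in X$ there is a polynomial $f$ such that $g-f\circ\varphi$ is $L$-flat on $\varphi^{-1}(b)$.

\begin{theorem}\label{BMP}\cite[Theorem 1.2]{BMP}
For every $l$ there is $L$ such that each formal composite in $C^L(M)$ equals $G\circ\varphi$ for some $G\in C^l(\R^n)$.
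\end{theorem}

Fix a closed cube $Q$ containing $X$ in its interior. Let $I\subseteq C^\infty(\R^n)$ be the ideal of functions vanishing on $X$, and put
$$
|F|_X:=\sup_X|F|,\qquad |F|_k:=\max_{|\alpha|\le k}\sup_Q|\partial^\alpha F|,\qquad \|F\|_k:=\inf_{H\in I}|F-H|_k .
$$
The norms $\|\cdot\|_k$ define the topology of $C^\infty(X)$. By Borel's theorem, $\widehat I_b:=\{\widehat H_b \,|\, H\in I\}$ is an ideal. It is contained in $\mathcal F_b(X)$.

\begin{lemma}\label{finite}
For every $l$ there are $L,C$ such that each $F\in C^\infty(\R^n)$ agrees on $X$ with some $F'\in C^l(\R^n)$ satisfying $|F'|_l\le C|F|_X^{1/2}|F|_L^{1/2}$.
\end{lemma}
\begin{proof}
Choose $L$ as in Theorem \ref{BMP}. For each $b$, the $L$-jets along $\varphi^{-1}(b)$ of the functions $f\circ\varphi$ form a finite-dimensional space. The formal composites therefore form a closed subspace of $C^L(M)$. The mapping $G\circ\varphi\mapsto G|_X$ from this subspace to the Banach space $C^l(Q)/\{G \,|\, G|_X=0\}$ has closed graph, so it is continuous. Now apply the inequality $\|g\|_{C^L}^2\le C\|g\|_{C^0}\|g\|_{C^{2L}}$ on $M$ to $g=F\circ\varphi$, and rename $2L$ as $L$.
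\end{proof}

\section{The condition $(DN)$}\label{sect-DN}
The space $C^\infty(X)$ satisfies $(DN)$ \cite{MV} if there is $p$ such that for every $k$ there are $l,C$ with $\|\cdot\|_k^2\le C\|\cdot\|_p\|\cdot\|_l$. In order to treat unbounded sets later, we work with a localized form of this condition.

\begin{proposition}\label{DN}
Let $X$ be compact and subanalytic, and let $V$ be an open ball with $\overline V\subseteq\operatorname{int}Q$. Suppose that
\begin{equation}\label{locDN}
\exists p\ \forall k\ \exists l,C\ \forall F\in C_c^\infty(V):\quad \|F\|_k^2\le C\|F\|_p\,|F|_l .
\end{equation}
Then $X$ has a uniform Chevalley estimate on $V$.
\end{proposition}

The proof takes up the rest of the section. Throughout, we assume \eqref{locDN} and put $N:=p+1$.

\subsection{Cut-off estimates}
We call a closed set $Z\subseteq X$ \emph{admissible} if there is $l\ge p$ with the following property: whenever $G\in C^l(\R^n)$ vanishes on $X$ and $b\in(X\cap V)\setminus Z$, some element of $I$ has the same $p$-jet at $b$ as $G$. The set $X$ is admissible. Our aim is to show that the empty set is admissible.

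\begin{lemma}\label{interp}
Let $Z$ be admissible. For every $k$ there are $L,C$ such that
$$
\|hF\|_k\le C\,|h|_L\,|F|_X^{1/4}\,|F|_L^{3/4}
$$
for all $F\in C^\infty(\R^n)$ and all $h\in C_c^\infty(V)$ that are $p$-flat on $Z$.
\end{lemma}
\begin{proof}
Take $l$ as in the definition and $F'$ as in Lemma \ref{finite}. At every point of $\R^n$, the function $h(F-F')$ has the $p$-jet of an element of $I$. By Whitney's spectral theorem \cite[Chapter II]{M}, it therefore lies in the closure of the ideal generated by $I$ in $C^p(\R^n)$. This is the $C^p$-closure of $I$, because $C^\infty$ is dense in $C^p$. Thus
$$
\|hF\|_p\le|hF'|_p\le C|h|_p|F|_X^{1/2}|F|_L^{1/2}.
$$
It remains to apply \eqref{locDN} to $hF$ and to enlarge $L$.
\end{proof}

\begin{lemma}\label{jets}
Let $Z$ be admissible. For every $k$ there is $\lambda$ with the following property. Let $b\in X\cap V$, and let $f$ be smooth near $b$ with $f=O(|z-b|^\lambda)$ on $X$. Then:
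\begin{itemize}
\item[$(i)$] $\widehat f_b^{\,N}\in\widehat I_b+\fm_b^k$.
\item[$(ii)$] $\widehat h_b\widehat f_b\in\widehat I_b+\fm_b^k$ for every $h$ that, near $b$, is smooth and $p$-flat on $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $0$, and put $F_\varepsilon(z)=f(z)\chi((z-b)/\varepsilon)$. As $\varepsilon\to0$, we have $|F_\varepsilon|_X=O(\varepsilon^\lambda)$ and $|F_\varepsilon|_j=O(\varepsilon^{-j})$. The $k$-jets of $I$ at $b$ form a closed subspace of the space of all $k$-jets. It is therefore enough to show that $\|F_\varepsilon^N\|_k\to0$ and $\|hF_\varepsilon\|_k\to0$.

For $(ii)$, multiply $h$ by a fixed cut-off function and use Lemma \ref{interp}. Any $\lambda>3L$ will do.

For $(i)$, choose $\theta\in C_c^\infty(\R)$ with $\theta(t)=t^N$ for $|t|\le1$, and put $a=\varepsilon^{\lambda-1}$. For small $\varepsilon$, the function $a^N\theta(F_\varepsilon/a)$ agrees with $F_\varepsilon^N$ on $X$. Since $N=p+1$, the chain rule gives $\|F_\varepsilon^N\|_p=O(a\varepsilon^{-p})$. By \eqref{locDN}, $\|F_\varepsilon^N\|_k^2=O(\varepsilon^{\lambda-1-p-l})$, so any $\lambda>1+p+l$ will do.
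\end{proof}

\begin{lemma}\label{flat}
Let $Z\ne\emptyset$ be admissible. Let $G\in C_c^\infty(V)$ satisfy $G=O(\dist(\cdot,Z)^r)$ on $X$ for every $r$. Then there is $H\in I$ such that $G-H$ is flat on $Z$.
\end{lemma}
\begin{proof}
Choose smooth functions $\chi_j$ that equal $1$ where $\dist(\cdot,Z)\le2^{-j-1}$, vanish where $\dist(\cdot,Z)\ge2^{-j}$, and satisfy $|\chi_j|_k\le C_k2^{jk}$. Put $\theta_j=\chi_j-\chi_{j+1}$ and $h_j=\chi_{j-1}-\chi_{j+2}$, so that $h_j\theta_j=\theta_j$. Let $\chi\in C^\infty_c(V)$ equal $1$ on the support of $G$. Lemma \ref{interp}, with $h=\chi h_j$ and $F=\theta_jG$, gives $\|\theta_jG\|_k=O(2^{-jr})$ for all $k$ and $r$.

Hence there are $k_j\to\infty$ and, for $j\ge j_0$, smooth functions $G_j$ with $G_j=\theta_jG$ on $X$ and $|G_j|_{k_j}\le2^{-jk_j}$. The series
$$
G'=(1-\chi_{j_0})G+\sum_{j\ge j_0}\chi h_jG_j
$$
converges in $C^\infty(\R^n)$. Its sum is flat on $Z$ and equals $G$ on $X$. Take $H=G-G'$.
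\end{proof}

\subsection{Generic relations along a stratum}
By \emph{definable} we mean globally subanalytic. We use the standard properties of such sets, in particular analytic cell decomposition \cite{DM}.

Fix an admissible compact subanalytic set $Y\subseteq X$ of dimension $d\ge0$. After removing a compact subanalytic set of dimension $<d$, we may write $Y$ as a finite union of relatively open \emph{pieces}. Up to a permutation of the coordinates, each piece is the graph $z''=\gamma(z')$ of a definable analytic mapping on an open cell $U\subseteq\R^d$. On $U\times\R^m$, $m=n-d$, we use the coordinates $u=z'$ and $x=z''-\gamma(z')$. We identify the piece $\{x=0\}$ with $U$.

Apply cell decomposition to $\{(u,a)\in U\times M \,|\, \varphi(a)=(u,0)\}$ and refine the pieces, discarding another set of dimension $<d$. We may then assume the following.
\begin{itemize}
\item $\varphi^{-1}(U)$ is a finite union of analytic submanifolds $S$ of $M$.
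\item On each $S$, the mapping $\pi:=u\circ\varphi$ is a submersion onto $U$. It has connected fibres $S_u$ and a definable analytic section $a_S$.
\item For each $S$, a fixed set of ambient coordinates completes $\pi$ to a chart of $M$ at every point $a_S(u)$.
\end{itemize}
Centred at $a_S(u)$, these ambient coordinates form a chart $w$ of $\pi^{-1}(u)$. Let $\xi_S(u,w)$ be the Taylor series of $x\circ\varphi$ in this chart. It has no constant term, and its coefficients belong to the integral domain $\cA$ of definable analytic functions on $U$.

We fix one piece, put $K:=\Frac\cA$, and define
$$
\cG:=\{f\in K[[x]] \,|\, f(\xi_S)=0 \text{ for all } S\}.
$$
This is a proper radical ideal. For a series $f$ in $x$, we write $f_{<l}$ for the sum of its terms of degree $<l$. For a function $G$, we put
$$
G_{<l}(u,x):=\sum_{|\beta|<l}\partial_x^\beta G(u,0)\,x^\beta/\beta!.
$$
An element of $K$ is \emph{regular} at $b\in U$ if it extends analytically to $b$. Equivalently, its image in $K_b:=\Frac\R[[u-b]]$ lies in $\R[[u-b]]$. A series is regular if all its coefficients are. A subset of $U$ is \emph{small} if it lies in the zero set of a non-zero element of $\cA$.

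\begin{lemma}\label{generic}\mbox{}
\begin{itemize}
\item[$(i)$] There is $\kappa\ge1$ such that, if $f\in\cG$ and $f_{<l}$ is regular at $b\in U$, then $f_{<l}=O(|x|^{l/\kappa})$ on $X$ near $b$.
\item[$(ii)$] For every $k$ there is $l\ge k$ with the following property. If $G\in C^l(\R^n)$ vanishes on $X$, then the coefficients of $G_{<k}$ satisfy on $U$ every homogeneous linear equation over $\cA$ that is satisfied by all $f_{<k}$, $f\in\cG$.
\item[$(iii)$] $\widehat I_b\subseteq\cG K_b[[x]]$ for all $b\in U$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ By Baire's theorem, $f$ is regular at a dense set of points $u$. Take such a $u$ near $b$. The Taylor series of $g=f_{<l}\circ\varphi|_{\pi^{-1}(u)}$ at $a_S(u)$ lies in the $l$-th power of the ideal generated by $\xi_S(u,\cdot)$. Since $x\circ\varphi=0$ on $S_u$, the function $g$ is $(l-1)$-flat on $S_u$ near $a_S(u)$. By analytic continuation, it is $(l-1)$-flat on all of $S_u$. By continuity, this holds for every $u$ near $b$.

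As $S$ is transverse to the fibres of $\pi$, it follows that $f_{<l}\circ\varphi$ is $(l-1)$-flat on $\varphi^{-1}(Y)$ near $\varphi^{-1}(b)$. Now use Taylor's formula and the {\L}ojasiewicz inequality $\dist(a,\varphi^{-1}(Y))^\kappa\le C\dist(\varphi(a),Y)$.

$(ii)$ The ideals $\cG_l=\{f \,|\, f(\xi_S)\in(w)^l\text{ for all }S\}$ of $K[[x]]$ decrease to $\cG$. By Chevalley's lemma for complete local rings, $\cG_l\subseteq\cG+(x)^k$ for some $l\ge k$. Membership in $\cG_l$ is expressed by a finite linear system over $\cA$ in the coefficients of $f_{<l}$. Each equation in the statement is thus a $K$-linear combination of the equations of this system. Since $G\circ\varphi=0$, the polynomial $G_{<l}(u,\cdot)$ solves the system for every $u$. Clear denominators and use continuity.

$(iii)$ By $(ii)$, $\widehat I_b\subseteq\cG K_b[[x]]+(x)^k$ for all $k$. Apply Krull's intersection theorem.
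\end{proof}

Choose a $K$-basis of $\{f_{<N} \,|\, f\in\cG\}$. On the complement $U_0$ of the zero set of a suitable non-zero element of $\cA$, this basis is a frame of an analytic vector bundle $\mathcal V$ of polynomials. By Lemma \ref{generic}$(ii)$, there is $l\ge2p$ such that $G_{<N}$ is a $C^p$ section of $\mathcal V$ whenever $G\in C^l(\R^n)$ vanishes on $X$. We call $b\in U_0$ \emph{good} if
$$
\{H_{<N}(b,\cdot) \,|\, H\in I\}=\mathcal V_b .
$$
This is an open condition. Near a good point $b$ we can write $G_{<N}=\sum c_i(u)(H_i)_{<N}$ with $H_i\in I$ and $c_i\in C^p$. Replace each $c_i$ by its Taylor polynomial of degree $p$ at $b$. Then $\sum c_iH_i\in I$ has the same $p$-jet at $b$ as $G$. Consequently, \emph{removing the good points from $Y$ leaves an admissible set $Z$}.

Let $B$ be the set of points of $U_0\cap V$ that are not good. It is locally compact, and it agrees with $Z$ near each point of $U_0\cap V$. We shall prove that $B$ is small.

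\begin{lemma}\label{regular-good}
Let $T\subseteq B$ be relatively open. If $\cG$ is generated by series that are regular at all points of $T$, then $T$ is small.
\end{lemma}
\begin{proof}
There are finitely many monomial multiples $g_i$ of the generators such that the $(g_i)_{<N}$ span $\mathcal V$ off a small set. Suppose that some $b\in T$ lies outside this set. Let $T_0$ be a compact neighbourhood of $b$ in $T$, and let $g$ be one of the $g_i$.

Every $g_{<l}$ is analytic near $T_0$, so $g$ defines a $C^\infty$ Whitney field on $T_0$. Extend it to a smooth function $G$. On $X$ near $b$, Lemma \ref{generic}$(i)$ gives
$$
|G|\le|G-g_{<l}|+|g_{<l}|=O(\dist(\cdot,Z)^l)+O(|x|^{l/\kappa})=O(\dist(\cdot,Z)^{l/\kappa}).
$$
These estimates hold near every point of the relative interior of $T_0$. Lemma \ref{flat} therefore applies to the product of $G$ with a cut-off function at $b$. It yields $H\in I$ with $H_{<N}(b,\cdot)=g_{<N}(b,\cdot)$. So $b$ is good, a contradiction.
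\end{proof}

The infinitely many coefficients of a generator of $\cG$ might have infinitely many different polar sets. Ruling this out is the remaining task.

\subsection{Branches}
Let $\fp$ be a minimal prime of $\cG$, and put $e=\dim K[[x]]/\fp$. If $e=0$ or $e=m$, then $\fp=(x)$ or $\fp=0$, and we call $\fp$ \emph{trivial}. Let $0<e<m$.

After a linear change of $x$ with rational coefficients, we have $x=(x',y)$, where $K[[x]]/\fp$ is a finite extension of $K[[x']]$ and $y_1$ is a primitive element for the extension of fraction fields. The minimal polynomial $W_i(x',y_i)$ of $y_i$, $1\le i\le m-e$, is a distinguished polynomial over $K[[x']]$. Choose $\sigma\notin\fp$ in all the other minimal primes of $\cG$. Then
$$
F_i:=\sigma W_i\in\cG .
$$
Substitute $x'=ct^q$, where $c=(c_1,\dots,c_e)$ and $t$ are new variables. By Puiseux's theorem, there are $q\geq 1$ and a finite extension $K'$ of $K(c)$ such that all conjugates of $y$ are given by series $\psi\in(tK'[[t]])^{m-e}$. We call these the \emph{branches} of $\fp$. For each branch,
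$$
\fp=\{f \,|\, f(ct^q,\psi)=0\}.
$$
In particular, $\sigma$ and $W_i':=\partial W_i/\partial y_i$ do not vanish on $(ct^q,\psi)$.

For $P=(b,c^0)\in U\times\R^e$, put $\cO_P:=\C[[u-b,c-c^0]]$. The field $K'$ is generated over $K(c)$ by a root of a monic irreducible polynomial with coefficients in $\cA[c]$. Suppose that its discriminant does not vanish at $P$. A local analytic root then embeds $K'$ in the field of complex-valued meromorphic functions on a ball around $P$, and hence in $\Frac\cO_P$. Under such an embedding, any finitely many prescribed elements of $K'$ are analytic at $P$, provided that $P$ avoids the zeros of one further non-zero element of $\cA[c]$.

We call $b\in U$ \emph{tame for $\fp$} if, for some $P=(b,c^0)$ and some embedding of this kind, all branches of $\fp$ have their coefficients in $\cO_P$.

\begin{lemma}\label{descent}
Let $T\subseteq B$ be relatively open. If each point of $T$ is tame for every non-trivial minimal prime of $\cG$, then $T$ is small.
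\end{lemma}
\begin{proof}
Let $\cA_T\subseteq K$ be the ring of elements regular on $T$, and set
$$
\mathcal E:=\bigcup_{0\ne D\in\cA}\cA_T[1/D][[x]].
$$
This is a local ring with maximal ideal $(x)$ and completion $K[[x]]$. It is invariant under rational linear changes of $x$. It admits Weierstrass division, since each division requires inverting only one coefficient. The usual induction on the number of variables thus shows that $\mathcal E$ is Noetherian, so $K[[x]]$ is flat over $\mathcal E$. Call an ideal of $K[[x]]$ \emph{extended} if it is generated by elements of $\mathcal E$. By flatness, extended ideals are stable under finite intersections and under taking quotients by elements of $\mathcal E$. In view of Lemma \ref{regular-good}, applied to $T\setminus\{D=0\}$ for a suitable $D$, it suffices to show that each non-trivial $\fp$ is extended.

Let $\psi^j$ be the branches of $\fp$. Taking norms and traces gives polynomials $C_i,R_i\in K[[x']][\tau]$ with
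$$
C_i(ct^q,\tau)=\prod_j(\tau-\psi_i^j),\qquad R_i(ct^q,\tau)=\sum_j\psi_i^j\prod_{j'\ne j}(\tau-\psi_1^{j'}).
$$
The coefficients of the left-hand sides with respect to $(t,\tau)$ lie in $K[c]$. For $b\in T$, they also lie in $\cO_P$ for some $P=(b,c^0)$. Differentiating in $c$, we find that $C_i$ and $R_i$ are regular at $b$. Hence the ideal
$$
\mathfrak a=\big(C_i(x',y_i),\ W_1'y_i-R_i(x',y_1) \,\big|\, 1\le i\le m-e\big)\subseteq\fp
$$
is extended; note that $C_1=W_1$. Modulo $\mathfrak a$, every $f\in\fp$ is a polynomial in $y$ over $K[[x']]$. After multiplication by a power of $W_1'$, it becomes a polynomial in $y_1$, which must be divisible by $W_1$. Since $W_1'\notin\fp$, we get $\fp=(\mathfrak a:(W_1')^r)$ for large $r$.
\end{proof}

\subsection{Absence of poles}
Let $B_1$ consist of those $b\in B$ for which some smooth function $h(u)$ vanishes on $B$ near $b$ and has $dh(b)\ne0$. Put $B_2:=B\setminus\overline{B_1}$. Both sets are relatively open in $B$. We treat them separately, for a fixed non-trivial $\fp$.

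\begin{proposition}\label{case-1}
All points of $B_1$ outside a small set are tame for $\fp$.
\end{proposition}

The argument rests on a formal Hartogs-type lemma. Let $\cO=\C[[v]]$, where $v=(v_1,v_2,\dots)$ is a finite set of variables, and let $\F=\Frac\cO$. For another finite set of variables $\eta=(\eta_i)$, put $\mathcal R=\cO[\eta][[t]]$ and $\mathfrak n=(v,t)\mathcal R$.

\begin{lemma}\label{hartogs}
Let $\mu\ge1$ and $\nu_i\ge0$ be integers, and let $\delta\in v_1^\mu+\mathfrak n^{\mu+1}$ be independent of $\eta$ modulo $t$. Let $A_i\in\mathcal R$ and $E_i\in\mathfrak n^{\nu_i+1}$. If a vector $\eta^*$ with entries in $\F[[t]]$ solves both systems
\begin{align}
\delta\,\eta_i&=t^{\mu+1}A_i,\label{unique}\\
t^{\nu_i}\eta_i^N&=E_i,\label{integral}
\end{align}
then its entries lie in $\cO[[t]]$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the ring of formal sums $\sum_{j\ge0}\beta_j$, where $\beta_j\in\C[v,t,1/v_1]$ is homogeneous of degree $j$. It is complete for the filtration by degree. Write \eqref{unique} as
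$$
\eta_i=v_1^{-\mu}\big((v_1^\mu-\delta)\eta_i+t^{\mu+1}A_i\big).
$$
The right-hand side is a contraction on vectors over $\mathcal B$. So \eqref{unique} has a solution $\eta^\sharp$ over $\mathcal B$.

Let $\widehat\F\supseteq\F$ be the field of formal sums $\sum_{j\ge j_0}\phi_j$, where $\phi_j\in\C(v)$ is homogeneous of degree $j$. Collecting powers of $t$ embeds $\mathcal B$ in $\widehat\F[[t]]$, compatibly with the evaluation of elements of $\mathcal R$. Modulo $t$, the element $\delta$ is a non-zero element of $\F$. Hence \eqref{unique} determines the coefficients of a solution over $\widehat\F[[t]]$ recursively. It follows that $\eta^*=\eta^\sharp$. In particular, $\eta^\sharp$ also solves \eqref{integral}.

Now substitute $v=t\zeta$. This embeds $\mathcal B$ in the domain $\C[\zeta,1/\zeta_1][[t]]$ and maps $\mathcal R$ into $\C[\zeta,\eta][[t]]$. Put $\mathcal S=\C[\zeta][[t]]$. Let $\mathcal S'\supseteq\mathcal S$ be the image of $\C[\zeta,\eta][[t]]$ under evaluation at $\eta^\sharp$. After division by powers of $t$, the two systems give
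$$
\zeta_1^\mu\eta_i^\sharp\in t\mathcal S',\qquad(\eta_i^\sharp)^N\in t\mathcal S'.
$$
By the second relation and $t$-adic completeness, $\mathcal S'$ is a finite $\mathcal S$-module. Localize at the prime $(t)$ of $\mathcal S$, so that $\zeta_1$ becomes a unit. The first relation and Nakayama's lemma then give $\mathcal S'\subseteq\mathcal S_{(t)}$. The ring $\mathcal S$ is regular, hence integrally closed, so $\mathcal S'=\mathcal S$. Thus no negative power of $v_1$ occurs in $\eta^\sharp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{case-1}]
We first fix the parameters. Let $\psi$ be a branch. Choose an integer $a$ larger than the orders of $\sigma$ and of all $W_i'$ on $(ct^q,\psi)$. By Taylor's formula,
\begin{equation}\label{expand}
F_i(ct^q,\psi+t^a\eta)=t^{n_i}\epsilon_i\,\eta_i,
\end{equation}
where $\epsilon_i\in K'[\eta][[t]]$ and $\epsilon_i|_{t=0}\in K'\setminus\{0\}$.

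Order the monomials in $x$ first by degree and then lexicographically. The \emph{initial term} of a series is its least non-zero term. By Dickson's lemma, there are non-zero $f_1,\dots,f_r\in\cG$ such that the initial monomial of each non-zero element of $\cG$ is divisible by that of some $f_j$. This property persists under extension of the coefficient field, as one sees from echelon bases of the truncations of $\cG$. We include the $F_i$ among the $f_j$. Let $d_0$ bound the degrees of the initial monomials of the $f_j$. Put $\mu=Nr$ and fix
$$
k>a+d_0+\mu+N\max_in_i .
$$
Take $\lambda$ from Lemma \ref{jets} for $Z$ and $k$. Let $l\ge\max(k,\kappa\lambda)$, and write $\widetilde f=f_{<l}$.

There is a non-zero $D\in\cA[c]$ such that, whenever $D(P)\ne0$, the field $K'$ embeds in $\Frac\cO_P$ as above and the following elements are analytic at $P$:
\begin{itemize}
\item the coefficients of the $\widetilde f_j$ and the reciprocals of their initial coefficients;
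\item the coefficients of $\psi$ and of the $\epsilon_i$ modulo $t^k$, and the reciprocals of the $\epsilon_i|_{t=0}$.
\end{itemize}
We take one $D$ for all branches. For $b\in B_1$ outside a small set, there is $P=(b,c^0)$ with $D(P)\ne0$. Fix such a point. With $h$ as in the definition of $B_1$, write $\cO=\cO_P=\C[[v]]$, where $v_1=\widehat h_b$. Let $\fm=(v,x)\subseteq\cO[[x]]$ and $\widehat I=\widehat I_b\cO[[x]]$.

We now derive the two systems of Lemma \ref{hartogs}. Lemma \ref{generic}$(i)$ and Lemma \ref{jets}, applied with $h^N$, give
\begin{equation}\label{two}
v_1^N\widetilde f_j\in\widehat I+\fm^k,\qquad\widetilde f_j^{\,N}\in\widehat I+\fm^k .
\end{equation}
Moreover,
\begin{equation}\label{divide}
\fm^k\cap\big(\cG\F[[x]]+(x)^k\F[[x]]\big)\subseteq\sum_j\fm^{k-d_0}\widetilde f_j+(x)^k .
\end{equation}
Indeed, let $g\notin(x)^k$ belong to the left-hand side. Its initial term is $g_\beta(v)x^\beta$ with $|\beta|<k$ and $g_\beta\in(v)^{k-|\beta|}$. Write $x^\beta$ as $x^\alpha$ times the initial monomial of some $f_j$. Then $g_\beta x^\alpha\in\fm^{k-d_0}$, and $g_\beta x^\alpha\widetilde f_j$ also belongs to the left-hand side. Subtracting a unit multiple of it removes the initial term of $g$. After finitely many steps we reach $(x)^k$.

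By \eqref{two}, \eqref{divide}, and Lemma \ref{generic}$(iii)$, there are $g_{ij}\in\fm^{k-d_0}$ with $v_1^N\widetilde f_i\equiv\sum_jg_{ij}\widetilde f_j$ modulo $\widehat I+(x)^k$. Cramer's rule yields $\delta_0\in v_1^\mu+\fm^{k-d_0}$ such that
\begin{equation}\label{cramer}
\delta_0\widetilde F_i\in\widehat I+(x)^k\qquad\text{for all } i.
\end{equation}

Write $\psi=\psi_{<k}+t^a\eta^*$, where the truncation is in $t$. The substitution $x=(ct^q,\psi_{<k}+t^a\eta)$ maps $\cO[[x]]$ into $\mathcal R$, $\fm$ into $\mathfrak n$, and $(x)$ into $t\mathcal R$. By \eqref{expand}, it sends $\widetilde F_i$ to a unit multiple of $t^{n_i}\eta_i$ modulo $t^k\mathcal R$. By Lemma \ref{generic}$(iii)$, the images of the elements of $\widehat I$ vanish at $\eta^*$. Thus \eqref{cramer}, divided by $t^{n_i}$, becomes a system of the form \eqref{unique} for $\eta^*$. The second relation in \eqref{two} becomes a system of the form \eqref{integral}, with $\nu_i=Nn_i$. Lemma \ref{hartogs} shows that $\psi$ has its coefficients in $\cO_P$.
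\end{proof}

We turn to $B_2$. If a smooth function vanishes on a relatively open subset of $B_2$, then so does its differential, by the definition of $B_1$. Induction gives the following property, for $B_2$ and likewise for $B_2\times\R^e$:
\begin{equation}\label{determining}
\text{a smooth function vanishing on a relatively open subset is flat there.}
\end{equation}
In particular, the zeros of a non-zero analytic function are nowhere dense in these sets.

\begin{proposition}\label{case-2}
Every non-empty relatively open set $T\subseteq B_2$ contains a non-empty relatively open set of points that are tame for $\fp$.
\end{proposition}
\begin{proof}
By \eqref{determining}, there is a ball $\Omega\subseteq U\times\R^e$ that meets $\mathcal T:=T\times\R^e$ and on which $K'$ is realized by meromorphic functions. Call $P\in\mathcal T\cap\Omega$ \emph{generic} if
\begin{itemize}
\item all coefficients of $\sigma$, of the $W_i$, and of the branches are analytic at $P$;
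\item the leading coefficients of $\sigma$ and of the $W_i'$ on each branch do not vanish at $P$.
\end{itemize}
By \eqref{determining} and Baire's theorem, the generic points are dense in $\mathcal T\cap\Omega$.

Fix a branch $\psi$. We shall find a ball $\Omega'\subseteq\Omega$ meeting $\mathcal T$ such that $\psi$ has its coefficients in $\cO_P$ for all $P\in\mathcal T\cap\Omega'$. Repeating this for the other branches and projecting to $T$ then completes the proof.

For a ball $\Omega'\subseteq\Omega$, consider the following ideal of series with complex-valued coefficients:
$$
\mathcal J(\Omega')=\{g\in C^\infty(\Omega')[[t,y]] \,|\, g(P,t,\psi(P,t))=0\text{ for all generic }P\in\Omega'\}.
$$
By Lemma \ref{generic}$(iii)$, it contains the Taylor series in $x$ of every $H\in I$, with $x'=ct^q$. Let $\rho$ be the largest rank over $\C((t))$ of the set $\{\nabla_yg(P,t,\psi(P,t)) \,|\, g\in\mathcal J(\Omega')\}$, as $\Omega'$ and the generic point $P\in\Omega'$ vary. Choose $\Omega'$, $P=(b,c^0)$, and $g_1,\dots,g_\rho$ realizing this rank. Renumber the $y_i$ so that $J=\det(\partial g_i/\partial y_j)_{i,j\le\rho}$ does not vanish on $\psi(P,\cdot)$. If $\rho=0$, put $J=1$.

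We claim that $\rho=m-e$. If not, then by the maximality of $\rho$ the derivation
$$
\mathcal Dg=\det\frac{\partial(g_1,\dots,g_\rho,g)}{\partial(y_1,\dots,y_{\rho+1})}
$$
maps $\mathcal J(\Omega')$ into itself. Evaluating the coefficients at $P$, we obtain a $\mathcal D$-invariant ideal $\mathcal J_P\subseteq\C[[t,y]]$ whose elements vanish on $\psi(P,\cdot)$. Put $F=F_{\rho+1}(b,c^0t^q,y)$. Lemma \ref{generic}$(i)$ and Lemma \ref{jets}$(i)$ give $F^N\in\mathcal J_P+(t,y)^k$ for all $k$, so $F^N\in\mathcal J_P$. Since $F$ vanishes on $\psi(P,\cdot)$, we have there
$$
0=\mathcal D^N(F^N)=N!\,(\mathcal DF)^N=N!\,(\sigma W_{\rho+1}'J)^N\ne0 .
$$
This contradiction proves the claim.

Next, choose a generic point of $\Omega'$ at which the order $\nu$ of $J$ on $\psi$ is minimal. Shrink $\Omega'$ around this point so that $\psi_{<\nu+1}$ has analytic coefficients on $\Omega'$ and the coefficient of $t^\nu$ in $J(t,\psi)$ has no zeros. The lower coefficients of $J(t,\psi)$ vanish on $\mathcal T\cap\Omega'$. So do all coefficients of the $g_i(t,\psi)$, once denominators are cleared. Now let $P\in\mathcal T\cap\Omega'$ be arbitrary, and take Taylor series at $P$. By \eqref{determining}, we have in $(\Frac\cO_P)[[t]]$
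$$
\widehat g_i(t,\psi)=0,\qquad\widehat J(t,\psi)=\epsilon t^\nu+O(t^{\nu+1}),
$$
where $\epsilon$ is a unit of $\cO_P$.

Suppose that $j>\nu$ and that $\psi_{<j}$ has its coefficients in $\cO_P$. Expand $\widehat g_i(t,\psi)=0$ around $\psi_{<j}$ and multiply by the adjugate of the Jacobian matrix. This shows that $\widehat J(t,\psi_{<j})(\psi-\psi_{<j})$ has its coefficients in $\cO_P$ modulo $t^{2j}$. Its coefficient of $t^{\nu+j}$ is $\epsilon$ times the coefficient of $t^j$ in $\psi$, and $\nu+j<2j$. By induction, all coefficients of $\psi$ lie in $\cO_P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DN}]
Consider one piece of an admissible compact subanalytic set $Y$ of dimension $d$. By Proposition \ref{case-1} and Lemma \ref{descent}, the set $B_1$ is small.

Suppose that $B_2\ne\emptyset$. Apply Proposition \ref{case-2} successively to the non-trivial minimal primes, and then apply Lemma \ref{descent}. This produces a non-empty relatively open subset of $B_2$ that is small, which contradicts \eqref{determining}. Hence $B\subseteq\overline{B_1}$, and $B$ is small. (When $d=0$, only the empty set is small.)

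The same holds for each of the finitely many pieces. The points of $Y\cap V$ that are not good points of any piece therefore lie in a compact subanalytic subset of $Y$ of dimension $<d$, and this subset is admissible. Starting from $Y=X$, we find after finitely many steps that $\emptyset$ is admissible. Since $\widehat I_b\subseteq\mathcal F_b(X)$, Lemma \ref{jets}$(ii)$ with $Z=\emptyset$ and $h=1$ gives the uniform Chevalley estimate.
\end{proof}

\section{Extension operators and sequence space representations}\label{sect-ssr}
We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main-1}]
Sufficiency is part of Theorem \ref{BM}. For necessity, let $E$ be an extension operator for a closed subanalytic set $X_0$, and let $V$ be an open ball meeting $X_0$. Choose closed cubes with $\overline V\subseteq\operatorname{int}Q'$ and $Q'\subseteq\operatorname{int}Q$, and put $X=X_0\cap Q'$. Let $\chi\in C_c^\infty(\operatorname{int}Q')$ equal $1$ on $V$.

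Take $F\in C_c^\infty(V)$ and put $G=E(F|_{X_0})$. For every $H\in I$, we have $\chi(F-H)=F$ on $X_0$. The continuity of $E$ therefore gives $|G|_0\le C\|F\|_p$, with $p$ and $C$ independent of $F$. For each $k$, it also gives $|G|_{2k}\le C_k|F|_l$ with $l=l(k)$. Hence
$$
\|F\|_k^2\le|G|_k^2\le C_k'|G|_0|G|_{2k}\le C_k''\|F\|_p|F|_l .
$$
By Proposition \ref{DN}, the set $X$, and thus $X_0$, has a uniform Chevalley estimate on $V$. Theorem \ref{BM} shows that $X_0$ is semicoherent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
$(ii)\Rightarrow(i)$: Apply Proposition \ref{DN} with a ball $V\supseteq X$ and a large cube $Q$, and then Theorem \ref{BM}.

$(i)\Rightarrow(ii)$ and $(iii)\Rightarrow(ii)$: In both cases $C^\infty(X)$ is isomorphic to a subspace of $C^\infty(Q)\cong s$, and $(DN)$ passes to subspaces.

$(ii)\Rightarrow(iii)$: Here we follow \cite{D}. As a quotient of $s$, the space $C^\infty(X)$ is nuclear and satisfies $(\Omega)$ \cite{MV}. An infinite-dimensional nuclear Fr\'echet space with $(\Omega)$ and $(DN)$ is a power series space of infinite type; this consequence of \cite{DK} is recorded in \cite[Section 3.3]{D}. So $C^\infty(X)\cong\Lambda_\infty(\beta)$, and $\log j=O(\beta_j)$ by nuclearity.

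Being infinite and subanalytic, $X$ contains a smoothly embedded compact arc. Restriction to this arc maps $C^\infty(X)$ onto $C^\infty[0,1]\cong s$. The diametral dimension $\Delta$ can only grow on passing to a quotient, so
$$
\Lambda_\infty'(\beta)=\Delta(C^\infty(X))\subseteq\Delta(s)=s'.
$$
It follows that $\beta_j=O(\log j)$, whence $\Lambda_\infty(\beta)=s$.
\end{proof}

We end with a consequence that is stated without reference to formal ideals.

\begin{corollary}
For a compact subanalytic set $X$, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $X$ admits an extension operator.
\item[$(ii)$] Every function on $X$ that has a $C^k$ extension to $\R^n$ for each $k$ has a $C^\infty$ extension.
\item[$(iii)$] For every $k$ there are $L,C$ such that $\|F\|_k\le C|F|_X^{1/4}\|F\|_L^{3/4}$ for all $F\in C^\infty(\R^n)$.
\end{itemize}
\end{corollary}
\begin{proof}
By \cite[Theorem 1.13]{BM}, statement $(ii)$ is equivalent to semicoherence, and hence to $(i)$ by Theorem \ref{main-1}.

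If $(i)$ holds, then \eqref{locDN} holds for a ball $V\supseteq X$, so $\emptyset$ is admissible. Apply Lemma \ref{interp} with $h=1$ near $X$, and take the infimum over all representatives of $F|_X$. This gives $(iii)$.

Conversely, assume $(iii)$, and let $f=O(|z-b|^\lambda)$ on $X$ with $\lambda>3L$. The functions $F_\varepsilon$ from the proof of Lemma \ref{jets} then satisfy $\|F_\varepsilon\|_k\to0$. So $X$ has a uniform Chevalley estimate, and $(i)$ follows from Theorem \ref{BM}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCR} A.~Belotto da Silva, O.~Curmi, G.~Rond, \emph{On the Nash points of subanalytic sets}, arXiv preprint.
\bibitem{BM88} E.~Bierstone, P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.
\bibitem{BM} E.~Bierstone, P.~D.~Milman, \emph{Geometric and differential properties of subanalytic sets}, Ann. of Math. \textbf{147} (1998), 731--785.
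\bibitem{BMP} E.~Bierstone, P.~D.~Milman, W.~Paw{\l}ucki, \emph{Composite differentiable functions}, Duke Math. J. \textbf{83} (1996), 607--620.
\bibitem{BS} E.~Bierstone, G.~W.~Schwarz, \emph{Continuous linear division and extension of $C^\infty$ functions}, Duke Math. J. \textbf{50} (1983), 233--271.
\bibitem{D} A.~Debrouwere, \emph{Sequence space representations for spaces of entire functions with rapid decay on strips}, arXiv:2003.02364.
\bibitem{DM} L.~van den Dries, C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.
\bibitem{DK} A.~K.~Dronov, V.~M.~Kaplitskii, \emph{On the existence of a basis in a complemented subspace of a nuclear K\"othe space from class $(d_1)$}, Sb. Math. \textbf{209} (2018), 1463--1481.
\bibitem{F} L.~Frerick, \emph{Extension operators for spaces of infinite differentiable Whitney jets}, J. Reine Angew. Math. \textbf{602} (2007), 123--154.
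\bibitem{GU} A.~Goncharov, Z.~Ural, \emph{Mityagin's extension problem. Progress report}, arXiv:1606.08606.
\bibitem{M} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, London, 1966.
\bibitem{MV} R.~Meise, D.~Vogt, \emph{Introduction to functional analysis}, Clarendon Press, Oxford, 1997.
\bibitem{P} W.~Paw{\l}ucki, \emph{On relations among analytic functions and geometry of subanalytic sets}, Bull. Polish Acad. Sci. Math. \textbf{37} (1989), 117--125.
\bibitem{T} M.~Tidten, \emph{Fortsetzungen von $C^\infty$-Funktionen, welche auf einer abgeschlossenen Menge in $\R^n$ definiert sind}, Manuscripta Math. \textbf{27} (1979), 291--312.
\end{thebibliography}
\end{document}
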